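\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}\newcommand{\Pre}{\mathsf{Pr}}
\newcommand{\umor}{\mathfrak{u}\mathsf{Mor}}
\newcommand{\pt}{\mathrm{pt}}\newcommand{\dR}{\mathrm{dR}}
\newcommand{\op}{\mathrm{op}}\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Vect}{\mathrm{Vect}}
\DeclareMathOperator{\QC}{QC}\DeclareMathOperator{\DMod}{DMod}
\DeclareMathOperator{\IndCoh}{IndCoh}\DeclareMathOperator{\Perf}{Perf}
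\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\oblv}{oblv}

\begin{document}
\title[Invertibility of sheaf-theoretic line operators]{Exact criteria for invertibility of sheaf-theoretic line operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two families of derived categories of line operators are invertible in the higher Morita category.
First, the convolution category $\QC(\cL X)$ of a perfect stack is invertible exactly when $X$ satisfies diagonal descent. For a finitely presented algebraic stack, this means that $X$ is a bounded nilpotent thickening of a classifying stack.
Second, for every $n\geq1$, the category $\DMod^n(X)$ of $n$-shifted $\cD$-modules is invertible only if $X$ is a point, as Scheimbauer and Van Dyke expected for $n=2$. We decide each of the $n+1$ invertibility conditions separately. For example, for even $n$, non-degeneracy means that $X$ has a single point, with unipotent stabilizer and odd tangent complex.
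Finally, we compute all higher centers of $\DMod^n(X)$ for bounded $X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The line operators of a $3$-dimensional topological field theory form an $\EE_2$-monoidal category. When this category is invertible in the higher Morita category, it defines a $4$-dimensional anomaly theory. By \cite{BJSS,SSS}, an $\EE_n$-algebra $A$ is invertible precisely when it is $(n+1)$-dualizable and the canonical maps
\[
\theta_i\colon\int_{S^{i-1}\times\RR^{n-i+1}}A\longrightarrow\cZ_{n-i}(A),\qquad 0\leq i\leq n,
\]
to its higher centers are equivalences. We call $A$ \emph{non-degenerate} if $\theta_0$ is an equivalence. For $n=2$, the conditions on $\theta_1$ and $\theta_2$ are called \emph{factorizability} and \emph{cofactorizability}.

Scheimbauer and Van Dyke \cite{SVD} tested these conditions on two families motivated by Rozansky--Witten theory: sheaves on loop stacks, and shifted $\cD$-modules. They settled several cases and stated what they expected in general. In this article we give the classification for both families. Throughout, stacks are non-empty. We call an algebraic stack a \emph{fat point} if it has exactly one point and is bounded, i.e.\ eventually coconnective. Its reduction is then $BG$ for an affine algebraic group $G$.

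\subsection*{Quasi-coherent sheaves}
For a perfect stack $X$, the Drinfeld center of $\QC(X)$ is the convolution category $(\QC(\cL X),*)$ \cite{BZFN}. By \cite[Theorem A(2)]{SVD}, it is Morita trivial if $X$ satisfies a condition called diagonal descent, and it is not expected there to be invertible in general. We prove that diagonal descent is necessary, and identify it geometrically.

\begin{introthm}[Theorems \ref{thm:descent} and \ref{thm:QC}]\label{thm:A}
Let $X$ be a perfect stack and $A=(\QC(\cL X),*)$.
\begin{enumerate}
\item The following are equivalent: $A$ is invertible; $A$ is Morita trivial; $A$ is cofactorizable; $X$ satisfies diagonal descent.
\item Suppose that $X$ is of finite type, and is bounded or finitely presented. Then these conditions are also equivalent to each of the following: $A$ is factorizable; $A$ is non-degenerate; $X$ is a fat point.
\end{enumerate}
\end{introthm}

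So in this family the three conditions agree, as they do for finite braided tensor categories \cite{BJSS}. They hold for $\Spec k[x]/(x^2)$. They fail for $\mathbb{A}^1/\mathbb{G}_m$, and also for $\mathbb{A}^1[-2]$, which has only one point.

\subsection*{Shifted D-modules}
The $\EE_n$-monoidal category $\DMod^n(X)$ of \cite{Ber:Sph,HoLi} quantizes $T^*[n]X$. In \cite[Theorem B and Section 5.5]{SVD} it is shown that $\DMod^2(BG)$ is non-degenerate exactly for unipotent $G$, and that it is not invertible if $G\neq1$ is abelian or is not unipotent. The authors expect $\DMod^2(X)$ to be invertible only for $X=\pt$. We prove this for all $n$, without assuming that $X$ is smooth or bounded.

\begin{introthm}[Proposition \ref{prop:rigid}, Theorems \ref{thm:nondeg} and \ref{thm:theta}]\label{thm:B}
Let $X$ be a finitely presented stack, $n\geq1$ and $A=\DMod^n(X)$.
\begin{enumerate}
\item $A$ is $(n+1)$-dualizable. It is invertible if and only if $X\simeq\pt$.
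\item For odd $n$, $A$ is non-degenerate if and only if $X\simeq\pt$. For even $n$, it is non-degenerate if and only if $X$ has exactly one point, the stabilizer of this point is unipotent, and the tangent complex there has cohomology only in odd degrees.
\item Let $1\leq i\leq n$ and $r=\min(i-1,n-i)$. Then $\theta_i$ is an equivalence if and only if $X$ is a point (for $r=0$), a finite set (for $r=1$), or a finite groupoid (for $r\geq2$).
\end{enumerate}
\end{introthm}

In particular, $\DMod^2(X)$ is neither factorizable nor cofactorizable unless $X$ is a point. Part (2) shows that the parity phenomenon observed in \cite{SVD} for linear stacks governs the general case. For instance, $V[-1]/U$ gives a non-degenerate example for every finite-dimensional representation $V$ of a unipotent group $U$.

\subsection*{Higher centers}
The proof of Theorem \ref{thm:B}(2) rests on the following computation.

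\begin{introthm}[Theorem \ref{thm:centers}]\label{thm:C}
Let $X$ be a finitely presented stack, $n\geq1$ and $0\leq j\leq n$. If $j=n$, assume that $X$ is bounded. Then there is an equivalence of categories
\[
\cZ_j(\DMod^n(X))\simeq\DMod^{n-j}\big(X^{S^j}\big).
\]
\end{introthm}

The case $n=j=1$ is due to Beraldo \cite{Ber:center}. For $n=2$ and smooth $X$, the formula is \cite[Theorem B(1)]{SVD}, where for $j=2$ the map $X\to\cL X$ is assumed to be bounded. That assumption excludes all smooth schemes of positive dimension, and Theorem \ref{thm:C} confirms the expectation of \cite[Section 5.4]{SVD} that it can be dropped. We do not compute $\cZ_n$ for unbounded $X$; Theorem \ref{thm:B} does not need it.

\subsection*{Organization}
Section \ref{sec:Morita} derives formal obstructions to invertibility from idempotent algebras. Section \ref{sec:fat} shows that fat points are the stacks on which these obstructions vanish. Theorem \ref{thm:A} is proved in Section \ref{sec:QC}, and Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:dmod}.

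\section{Higher Morita categories and obstructions to invertibility}\label{sec:Morita}

\subsection{Conventions}\label{sec:conv}
The field $k$ is algebraically closed of characteristic zero, and gradings are cohomological. A complex is \emph{odd} (resp.\ \emph{even}) if its cohomology lies in odd (resp.\ even) degrees. We denote by $\Pre$ the $(\infty,2)$-category of presentable stable $k$-linear categories and continuous functors, and by $\Vect$ its unit.

A derived stack is \emph{perfect} if it has affine diagonal and $\QC(X)\simeq\Ind\Perf(X)$ \cite{BZFN}. A stack \emph{of finite type} is a perfect, quasi-compact algebraic stack which is locally almost of finite type. It is \emph{finitely presented} if moreover its cotangent complex is perfect; these are the stacks of \cite[Section 5]{SVD}. A \emph{finite groupoid} is a finite disjoint union of classifying stacks of finite groups.

For $x\colon\pt\to X$ we write $G_x$ for the stabilizer, $L_x$ and $T_x$ for the fibers of the cotangent and tangent complexes, and $\Omega^m_xX$ for the based loop spaces. The inclusion of constant maps $c\colon X\to X^{S^m}$ is affine for $m\geq0$, and its fiber over $c(x)$ is $\Omega^{m+1}_xX$. For $m\geq1$, evaluation $\ev\colon X^{S^m}\to X$ is affine, with fiber $\Omega^m_xX$.

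A monoidal category $B$ in $\Pre$ is \emph{rigid} if its unit is compact and it is generated by compact objects having both duals. It is \emph{pivotal} if moreover the two duals are equivalent as monoidal functors. We use three facts about a rigid $B$ \cite[Volume I, Chapter 1, Section 9]{GR}.
\begin{itemize}
\item[(R1)] The pairing $(a,b)\mapsto\Hom(\one,a\otimes b)$ makes $B$ self-dual in $\Pre$.
\item[(R2)] A continuous right adjoint of a $B$-linear functor is $B$-linear.
\item[(R3)] A $B$-module $M$ with a dual $M^\vee$ in $\Pre$ is dualizable over $B$. If $B$ is pivotal, then $\End_B(M)\simeq M^\vee\otimes_BM$.
\end{itemize}

\subsection{The canonical maps}\label{sec:maps}
Let $A$ be an $\EE_n$-algebra in $\Pre$, with $n\geq1$. For $0\leq i\leq n$, put
\[
B_i=\int_{S^{i-1}\times\RR^{n-i+1}}A,\qquad \cZ_i(A)=\End_{B_i}(A),
\]
so that $B_0=\Vect$. Writing the $n$-disk as $D^i\times D^{n-i}$ gives commuting actions of $B_i$ and $B_{n-i}$ on $A$, which we both write on the left. They define $\theta_i\colon B_i\to\cZ_{n-i}(A)$.

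\begin{theorem}[{\cite[Theorem A and Corollary A]{SSS}}]\label{thm:SSS}
The algebra $A$ is $(n+1)$-dualizable in the Morita category $\umor_n(\Pre)$ if and only if it is dualizable over each $B_i$. It is invertible if and only if, in addition, each $\theta_i$ is an equivalence.
\end{theorem}

The unit map $\theta_0$ is an equivalence as soon as $\cZ_n(A)\simeq\Vect$ in $\Pre$, since the unit of any monoidal structure on $\Vect$ is a shift of $k$ \cite[Section 5.4]{SVD}. We also use the functors
\[
\pi_i\colon B_i\to A,\quad b\mapsto b\cdot\one,\qquad\qquad u_j\colon\cZ_j(A)\to A,\quad F\mapsto F(\one).
\]
Thus $\pi_i\simeq u_{n-i}\theta_i$, and $u_j$ is precomposition with the $B_j$-linear functor $\pi_j$. For $j\geq1$, the category $B_j$ is generated under colimits by objects of $A$ placed on finitely many disks. Such a generator acts on an object of $A$ by left and right multiplications. In particular $\pi_j$ is essentially surjective, so $u_j$ is conservative.

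\subsection{Descent and idempotent algebras}
The first lemma is a form of the descendability argument of \cite[Section 3]{Mathew}.

\begin{lem}\label{lem:cons}
Let $R$ be a commutative algebra in $\Pre$, and let $f\colon R\rightleftarrows M\,{:}\,g$ be an adjunction in $\Mod_R(\Pre)$. If $gf(\one)$ generates $R$ as a thick tensor ideal, then $M\otimes_R-\colon\Mod_R(\Pre)\to\Pre$ is conservative.
\end{lem}

\begin{proof}
Let $F\colon N\to N'$ be such that $M\otimes_RF$ is an equivalence. Consider the objects $T\in R$ for which
\[
\Hom(a,T\otimes b)\longrightarrow\Hom(Fa,T\otimes Fb)
\]
is an equivalence for all $a,b\in N$. They form a thick tensor ideal. It contains $gf(\one)$, because in that case the map is, by adjunction, the effect of $M\otimes_RF$ on $\Hom(f(\one)\boxtimes a,f(\one)\boxtimes b)$. So $F$ is fully faithful, and its image is thick. Next, the objects $T$ with $T\otimes N'\subseteq F(N)$ form a thick tensor ideal. It contains $gf(\one)$, because $(g\otimes_RN')\circ(M\otimes_RF)\simeq F\circ(g\otimes_RN)$. So $F$ is essentially surjective.
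\end{proof}

\begin{lem}\label{lem:n-to-0}
Let $A\neq0$ be a compactly generated $\EE_n$-algebra. If $\theta_n$ is an equivalence, then so is $\theta_0$.
\end{lem}

\begin{proof}
Put $P=A^\vee\otimes_{\End(A)}A$. Evaluation $P\to\Vect$ becomes an equivalence after tensoring with $A$, since $A\otimes A^\vee\simeq\End(A)$. Apply Lemma \ref{lem:cons} with $R=\Vect$, $M=A$ and $f(k)$ a non-zero compact object. It gives $P\simeq\Vect$. Hence
$\cZ_n(A)\simeq\End_{\End(A)}(A)\simeq\Fun(P,\Vect)\simeq\Vect$.
\end{proof}

An \emph{idempotent algebra} in $\QC(X)$ is a map $\cO_X\to E$ which becomes an equivalence after tensoring with $E$. We write $E'$ for its fiber, so that $E\otimes E'=0$. We call it \emph{trivial} if $E=0$ or $E'=0$.

\begin{lem}\label{lem:idem}
Let $X$ be a perfect stack, $A$ a compactly generated $\EE_n$-algebra, and $\iota\colon\QC(X)\to A$ a conservative monoidal functor in $\Pre$. If $n=1$, assume that the image of $\iota$ generates $A$. Suppose that $\theta_0$ is an equivalence, or that $n\geq2$ and $\theta_1$ is an equivalence. Then every idempotent algebra in $\QC(X)$ is trivial.
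\end{lem}

\begin{proof}
Let $E$ be non-trivial, so that $e=\iota E$ and $e'=\iota E'$ are non-zero. The triangles $e'\otimes a\to a\to e\otimes a$ give a semi-orthogonal decomposition of $A$ into localizing subcategories $e'\otimes A$ and $e\otimes A$. Both are two-sided ideals. For $n\geq2$ this follows from the braiding, and for $n=1$ it holds because $e$ and $e'$ commute with the generators $\iota F$. So both are stable under $B_n$.

The inclusion of $e'\otimes A$ is therefore $B_n$-linear, and its right adjoint $e'\otimes-$ is lax $B_n$-linear. The lax structure maps are equivalences, because $B_n$ preserves the decomposition triangles. So $e'\otimes-$ lifts to $\cZ_n(A)$. It is neither zero nor conservative, whereas every functor $V\otimes-$ with $V\in\Vect$ is one or the other. Hence $\theta_0$ is not essentially surjective.

If $n\geq2$ and $\theta_1$ is an equivalence, then the multiplication $\pi_1\simeq u_{n-1}\theta_1\colon A\otimes A\to A$ is conservative. But it kills $e\boxtimes e'$. This object is non-zero, since $\Hom(a\boxtimes a',e\boxtimes e')\simeq\Hom(a,e)\otimes\Hom(a',e')$ for compact $a,a'$.
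\end{proof}

\section{Fat points}\label{sec:fat}

\subsection{Local models}\label{sec:local}
Let $X$ be finitely presented and $x\in X(k)$. Lift $x$ to a smooth chart and localize there. By \cite[Theorem 4.1]{BBJ}, the result is a map $\Spec R\to X$, where $R$ is a commutative dg algebra of the form
\[
R=R^0[y_1,\dots,y_a,\xi_1,\dots,\xi_b],\qquad d\fm\subseteq\fm^2.
\]
Here $R^0$ is the local ring of a smooth scheme at a closed point, $\fm=\ker(R\to k)$, and the free generators $y_i$ and $\xi_j$ have negative even and negative odd degrees, respectively. For $V=\fm/\fm^2$ we have $V^{<0}\cong H^{<0}(L_x)$.

Let $K=R[V']\to k$ be the acyclic closure. It is a semi-free resolution, with $V'$ in negative degrees, and it satisfies $dK\subseteq\fm K$ \cite[Theorem 6.3.4]{Avr}. The fiber $V\oplus V'$ of the cotangent complex of $K\simeq k$ is acyclic. So the linear part of $d$ is an isomorphism $V'\cong V[1]$.

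If $X$ has only one point, then every non-zero coherent sheaf on $X$ has full support. In that case $X$ is bounded if and only if $R$ is.

\begin{lem}\label{lem:parity}
Let $X$ be finitely presented, with only one point $x$. If $L_x$ is odd, then $X$ is a fat point. If $L_x$ is even and $X$ is a fat point, then $X\simeq BG_x$ and $G_x$ is finite.
\end{lem}

\begin{proof}
In the first case $a=0$, so $R$ is bounded. In the second case $b=0$, so $d=0$, and boundedness forces $a=0$. Thus $X$ is smooth and equals its reduction $BG_x$. Finally $\dim G_x=\dim H^1(L_x)=0$.
\end{proof}

The next two lemmas adapt arguments from rational homotopy theory: Halperin's finiteness criterion \cite{Hal}, and the Gorenstein property of finitely generated Sullivan algebras \cite{FHT}.

\begin{lem}\label{lem:curve}
Suppose that $R$ is unbounded. Then there is a map of augmented dg algebras $f\colon R\to k[t]$, with $|t|=-2$, such that $M\otimes^{\mathbb L}_Rk[t^{\pm1}]=0$ for every $R$-module $M$ concentrated in degree $0$.
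\end{lem}

\begin{proof}
\emph{Step 1: The map.} Let $g_j\in R^0[y]$ be obtained from $d\xi_j$ by setting all $\xi$'s to zero, and put $S=R^0[y]/(g_1,\dots,g_b)$. Filter $R$ by the cohomological degree plus the number of $\xi$'s. This filtration is finite in each degree, and the associated graded is the Koszul complex of the $g_j$. The cohomology of the latter is a finitely generated $S$-module, so $S$ is unbounded. By Nakayama's lemma in each degree, $k\otimes_{R^0}S$ is infinite-dimensional. So the images of the $g_j$ in $k[y]$ have a common zero $(z_i)\neq0$. Let $f$ be the augmentation on $R^0$, and set $f(\xi_j)=0$ and $f(y_i)=z_it^{-|y_i|/2}$. Then $fd=0$, because the $g_j$ are homogeneous and the $dy_i$ are odd.

\emph{Step 2: The case $M=k$.} Let $m>0$ be minimal such that $f$ is non-zero on $\fm$ in degree $-2m$. In that degree $f$ vanishes on $\fm^2$, so $f(y)\neq0$ for some generator $y$. Choose $v'\in V'$ such that $dv'$ has linear part $y$. Since $dK\subseteq\fm K$, we have
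\[
dv'=\rho+\sum_\alpha\rho_\alpha\mu_\alpha,\qquad \rho\equiv y\bmod\fm^2,
\]
where the $\mu_\alpha$ are non-constant monomials in $V'$ and $\rho_\alpha\in\fm$. Each $\rho_\alpha$ has degree greater than $-2m$, so $f$ kills it. Hence $dv'=f(y)$ is a unit of $K\otimes_Rk[t^{\pm1}]$, and this algebra is acyclic.

\emph{Step 3: General $M$.} It suffices to show that the algebra $N=H^0(R)\otimes^{\mathbb L}_Rk[t^{\pm1}]$ vanishes. Let $C$ be the Koszul complex over $H^0(R)$ on generators of the maximal ideal. It lies in the thick subcategory generated by $k$, so $C\otimes_{H^0(R)}N=0$ by Step 2. But these generators vanish in $H^0(N)$, so $N$ is a summand of $C\otimes_{H^0(R)}N$.
\end{proof}

\begin{lem}\label{lem:Gor}
If $X$ is finitely presented and bounded, then its dualizing complex $\omega_X$ is an invertible object of $\QC(X)$.
\end{lem}

\begin{proof}
Since $X$ is bounded, $\omega_X$ is coherent. By Nakayama's lemma, it suffices to show that its derived fiber at each $x$ is one-dimensional. Up to a shift, $\omega_X$ restricts to $\Hom_{R^0}(R,R^0)$, and the local cohomology of this module at the closed point is $R^\circ=\bigcup_s(R/\fm^{s+1})^*$. Passing to local cohomology does not change the fiber, so we must compute the cohomology of
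\[
K\otimes_RR^\circ=\Sym(V')\otimes R^\circ .
\]
Filter this complex by $s$. The filtration is exhaustive and bounded below, so its spectral sequence converges. The differential lowers $s$, because $d\fm\subseteq\fm^2$ and $dK\subseteq\fm K$. Hence $E_1=\bigoplus_{q,s}\Sym^q(V')\otimes\Sym^s(V)^*$.

Choose a basis $v_i$ of $V$, with corresponding basis $v_i'$ of $V'$. Then $d_1$ is the sum of $\kappa=\sum_i\partial/\partial v_i'\otimes v_i$, which preserves $q-s$, and of terms which increase $q-s$. The filtration of $E_1$ by $q-s$ is finite once $s$ and the cohomological degree are fixed. Now $(E_1,\kappa)$ is the tensor product of the complexes
\[
\big(k[v_i']\otimes k[v_i]^*,\ \partial/\partial v_i'\otimes v_i\big),
\]
where $k[v_i]^*$ is the dual graded by word length. One of $v_i,v_i'$ is odd. So each of these is a two-term complex, whose differential is the operator belonging to the even variable. That operator is surjective with one-dimensional kernel. Thus $H(E_1,\kappa)$ is one-dimensional, and therefore so are $E_2$ and the abutment.
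\end{proof}

\subsection{Idempotent algebras on stacks}
The use of Schur functors in the next proof is modeled on J.~Smith's construction of finite complexes of given type \cite{HS}.

\begin{prop}\label{prop:fat}
Let $X$ be a stack of finite type which is bounded or finitely presented, and let $x\in X(k)$. The following are equivalent:
\begin{enumerate}
\item $X$ is a fat point;
\item $x_*k$ generates $\QC(X)$ as a thick tensor ideal;
\item $x^*$ is conservative;
\item every idempotent algebra in $\QC(X)$ is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). The Postnikov filtration and the powers of the nilradical exhibit $\cO_X$ as a finite extension of shifts of representations of $G_x$, pushed forward from $BG_x$. In characteristic zero $G_x$ has finite cohomological dimension, so each representation has a finite injective resolution. Injective representations are summands of sums of copies of $\cO(G_x)$, which pushes forward to $x_*k$. This gives (2). The projection formula $F\otimes x_*k\simeq x_*x^*F$ shows that (2) implies (3). Next, (3) implies (4), since $x^*E\otimes x^*E'=0$ forces one factor to vanish.

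Assume (4). A proper non-empty open substack $j\colon U\to X$ would give the non-trivial idempotent algebra $j_*\cO_U$. So $X$ has one point. Suppose that $X$ is unbounded, and hence finitely presented. Lemma \ref{lem:curve} gives a map $f\colon\Spec k[t]\to X$, equal to $x$ at $t=0$, such that the symmetric monoidal functor $\eta^*=f^*(-)[t^{-1}]$ kills $x_*k$. On the other hand $f^*x_*k\neq0$, since $x^*x_*k\neq0$. So $H^*(f^*x_*k)$ has non-zero $t$-torsion. As $x_*k$ is a filtered colimit of perfect complexes, the same holds for $H^*(f^*Q)$ for some $Q\in\Perf(X)$.

Graded $k[t^{\pm1}]$-modules are super vector spaces; let $(p|q)$ be the dimension of $H^*(\eta^*Q)$. Then $H^*(x^*Q)$ has dimension $(p+s|q+s)$, where $s\geq1$ is the number of cyclic torsion summands of $H^*(f^*Q)$. A Schur functor kills $k^{p|q}$ exactly when its diagram contains the box $(p+1,q+1)$ \cite[Corollaire 1.9]{Del}. Apply to $Q$ the Schur functor of the $(p+1)\times(q+1)$ rectangle. The result is a perfect complex $P$ with $\eta^*P=0$ and $x^*P\neq0$.

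The localizing ideal generated by $P$ is compactly generated, so it is the kernel of $E\otimes-$ for an idempotent algebra $E$ \cite[Theorem 4.1]{BF}. This ideal is non-zero, and it is proper because $\eta^*$ kills it. So $E$ is non-trivial, contradicting (4).
\end{proof}

\subsection{Loop spaces}

\begin{lem}\label{lem:loops}
Let $X$ be finitely presented, $x\in X(k)$ and $m\geq1$, and write $\Omega=\Omega^m_xX$.
\begin{enumerate}
\item $H^*\cO(\Omega)$ is finite-dimensional if and only if $L_x[m]$ is odd.
\item $\Omega$ is a fat point if and only if $L_x[m]$ is odd and, when $m=1$, $G_x$ is trivial.
\item If $c^*\colon\QC(X^{S^m})\to\QC(X)$ is conservative, then $\Omega$ is a fat point.
\item $X^{S^m}$ is a fat point if and only if both $X$ and $\Omega$ are.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Omega$ is an affine derived group scheme, $H=H^*\cO(\Omega)$ is a graded commutative Hopf algebra. We have $H^0=\cO(G_x)$ for $m=1$ and $H^0=k$ otherwise; in both cases $H^0$ is smooth. As $H^0$ is a Hopf algebra retract of $H$, there is an isomorphism of algebras $H\cong H^0\otimes H'$ with $H'$ a connected Hopf algebra. By the Hopf--Leray theorem $H'$ is free \cite[Section 7]{MM}. It follows that $\cO(\Omega)$ is equivalent to its cohomology. The cotangent complex of $\Omega$ at the identity is $L_x[m]$, so
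\[
H\cong H^0\otimes\Sym H^{<0}(L_x[m]).
\]
This gives (1) and (2), since $\dim G_x=\dim H^0(L_x[1])$.

For (3) and (4) we use criterion (3) of Proposition \ref{prop:fat}. Let $o\colon\pt\to\Omega$ be the identity and $h\colon\Omega\to X^{S^m}$ the inclusion of the fiber, so that $ho\simeq cx$. Base change gives
\[
c^*h_*\simeq x_*o^*\qquad\text{and}\qquad x^*\ev_*\simeq\Gamma(\Omega,h^*(-)).
\]
The functors $h_*$ and $\ev_*$ are conservative, because $h$ and $\ev$ are affine. So the first formula proves (3). The second shows that $o^*h^*$ is conservative if $o^*$ and $x^*$ are. Conversely, if $x^*c^*$ is conservative, then so are $c^*$ and $x^*\simeq x^*c^*\ev^*$; here $\ev^*$ is conservative because $c^*\ev^*\simeq\Id$. Together with (3), this proves (4).
\end{proof}

\section{Quasi-coherent sheaves on loop stacks}\label{sec:QC}

Let $X$ be a perfect stack. In this section we put
\[
C=\QC(X),\qquad R=\QC(X^2)\simeq C\otimes C,\qquad A=\cZ_1(C)=\End_R(C).
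\]
There is a monoidal functor $\iota\colon C=\End_C(C)\to A$. It has the left $C$-linear retraction $F\mapsto F(\cO_X)$, so it is conservative. By \cite[Section 4]{BZFN}, there are equivalences of $C$-bimodules $A\simeq\QC(\cL X)$ and $\End(C)\simeq R$. In particular $A$ is non-zero and compactly generated.

We recall two results of \cite[Section 4.3]{SVD}. First, the functor $\Phi=C\otimes_R-\colon\Mod_R(\Pre)\to\Mod_A(\Pre)$ has the fully faithful left adjoint $\Psi=C\otimes_A-$. The counit is given by tensoring over $R$ with a map
\[
\varepsilon\colon C\otimes_AC\longrightarrow R,
\]
and $X$ satisfies \emph{diagonal descent} if $\varepsilon$ is an equivalence. Second, diagonal descent implies that $A$ is Morita trivial.

\subsection{Necessity of diagonal descent}

\begin{theorem}\label{thm:descent}
If $A$ is cofactorizable, then $X$ satisfies diagonal descent. Hence diagonal descent, Morita triviality, invertibility and cofactorizability are equivalent.
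\end{theorem}

\begin{proof}
Identify $C$-bimodules with $R$-modules. Let $\cN$ be the class of $R$-modules $N$ for which $\varepsilon\otimes_RN$ is an equivalence. It is closed under colimits, retracts, and tensoring with objects of $\Pre$. We must show that $R\in\cN$.

\emph{Step 1: $A\in\cN$.} The class $\cN$ contains $C=\Psi(A)$. Every $C$-module is a colimit of free ones, so $\cN$ contains every module restricted along $\Delta^*\colon R\to C$. The two projections $\cL X=X\times_{X^2}X\to X$ are homotopic, so $A\simeq\QC(\cL X)$ is such a module.

\emph{Step 2: $B_2\in\cN$.} Cut the annulus into two radial strips. Excision expresses $B_2$ as a relative tensor product of two copies of $A$, formed in monoidal categories for the radial direction. Its bar construction is a simplicial monoidal category under the first copy of $A$, with terms of the form $A\otimes D_s$. So, as a bimodule over this copy of $A$, the category $B_2$ is a colimit of bimodules $A\otimes D_s$ on which both actions are through the first factor. Restricting along $\iota$ and using Step 1, we get $B_2\in\cN$.

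\emph{Step 3: $R\in\cN$.} The first strip acts on $A$ by left multiplication. So the monoidal equivalence $\theta_2\colon B_2\to\End(A)$ is an equivalence of $C$-bimodules, where $C$ acts on $\End(A)$ by pre- and postcomposition with left multiplication. Hence $\End(A)\in\cN$. Since $C$ is a retract of $A$ as a left $C$-module, $\End(C)\simeq R$ is a retract of $\End(A)$ as a $C$-bimodule. So $R\in\cN$.

The last sentence of the theorem now follows from the result of \cite{SVD} recalled above and Theorem \ref{thm:SSS}.
\end{proof}

\subsection{Algebraic stacks}

\begin{theorem}\label{thm:QC}
Let $X$ be a stack of finite type which is bounded or finitely presented. If $X$ is a fat point, then it satisfies diagonal descent. Otherwise $A$ is not non-degenerate, not factorizable and not cofactorizable.
\end{theorem}

\begin{proof}
If $X$ is a fat point, then so is $X^2$. By Proposition \ref{prop:fat}, $\Delta_*x_*k$ generates $R$ as a thick tensor ideal. It is a module over $\Delta_*\cO_X$, hence a retract of $\Delta_*\cO_X\otimes\Delta_*x_*k$. So $\Delta_*\cO_X$ generates $R$ as well. Lemma \ref{lem:cons}, applied to $\Delta^*\dashv\Delta_*$, shows that $\Phi$ is conservative. Since $\Psi$ is fully faithful, $\Phi(\varepsilon)$ is an equivalence, and hence so is $\varepsilon$.

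If $X$ is not a fat point, then it carries a non-trivial idempotent algebra, by Proposition \ref{prop:fat}. Now apply Lemmas \ref{lem:idem} and \ref{lem:n-to-0}.
\end{proof}

\section{Shifted $\cD$-modules}\label{sec:dmod}

In this section all stacks are finitely presented, and $n\geq1$.

\subsection{Formal completions and factorization homology}
For a map $f\colon Y\to Z$, abbreviate $I(Y\to Z)=\IndCoh_0(Z^\wedge_Y)$. We recall the construction of \cite[Section 4]{Ber:center}, which does not require $Y$ to be bounded. The monad on $\IndCoh(Y)$ defined by $Y\to Z^\wedge_Y$ has a Poincar\'e--Birkhoff--Witt filtration. Each step preserves the full subcategory $\Perf(Y)$, embedded by $\Upsilon_Y=-\otimes\omega_Y$. Restricting, ind-extending and taking the colimit gives a monad on $\QC(Y)$, and $I(Y\to Z)$ is its category of modules. By definition,
\[
\DMod^m(Y)=I\big(Y\to Y^{S^{m-1}}\big),\qquad m\geq0,
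\]
and the relative tangent complex of this map is $T_Y[-m]$. We use the following properties, from \cite[Sections 3--4]{Ber:center} and \cite[Sections 2.3 and 3]{HoLi}.

\begin{itemize}
\item[(I1)] There is an adjunction $\ind\colon\QC(Y)\rightleftarrows I(Y\to Z)\,{:}\oblv$, with $\oblv$ continuous and conservative. For $F\in\QC(Y)$, the sheaf $\oblv\ind F$ has an exhaustive filtration with graded pieces $\Sym^p(T_f)\otimes F$, $p\geq0$.
\item[(I2)] There are pullbacks along Cartesian squares, and pushforwards $I(Y\to Z)\to I(Y\to Z')$ along maps $Z\to Z'$, satisfying base change. The functor $\ind$ is the pushforward from $I(Y\to Y)=\QC(Y)$. The functors $\Upsilon\colon I(Y\to Z)\to\IndCoh(Z^\wedge_Y)$ lifting $\Upsilon_Y$ turn these operations into $!$-pullback and pushforward.
\item[(I3)] The sheaf $\cO_Y$ lifts to $\DMod^0(Y)$. For bounded $Y$, the category $\DMod^0(Y)$ is the usual $\DMod(Y)=\IndCoh(Y_\dR)$.
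\item[(I4)] The category $A=\DMod^n(X)$ is an algebra over the operad of unframed $n$-disks. If $M$ is the interior of a compact $n$-manifold with boundary, then $\int_MA\simeq I(X^M\to X^{\partial M})$. An embedding $N\subset M$ acts by pullback to $I(X^M\to X^{M\setminus N})$, followed by pushforward.
\end{itemize}

From now on $A=\DMod^n(X)$. By (I4), $B_i\simeq\DMod^{n-i+1}(X^{S^{i-1}})$ for $i\geq1$.

\subsection{Rigidity and dualizability}\label{sec:rigid}
For $N\subset M$ we have $X^M\simeq X^N\times_{X^{\partial N}}X^{M\setminus N}$. So base change makes $\ind\colon\QC(X^M)\to\int_MA$ a symmetric monoidal natural transformation in $M$. In particular $\ind\colon\QC(X)\to A$ is $\EE_n$-monoidal. For $i\geq1$, the functor $\ind\colon\QC(X^{S^{i-1}})\to B_i$ is monoidal, and
\begin{equation}\label{eq:pi}
\pi_i\circ\ind\simeq\ind\circ\,c^*.
\end{equation}

For any $Y$ and $m\geq1$, pushforward along $\ev\colon Y^{S^{m-1}}\to Y$ gives a functor
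\[
\rho\colon\DMod^m(Y)\to\QC(Y)\qquad\text{with}\qquad\rho\circ\ind\simeq\Id.
\]
So $\ind$ is conservative. Passing to right adjoints, every $F\in\QC(Y)$ lies in the image of $\oblv$. Hence $F$ is a retract of $\oblv\ind F$.

The following argument is that of \cite[Section 5.3]{SVD}, where the stacks are assumed to be bounded.

\begin{prop}\label{prop:rigid}
The categories $A$ and $B_i$ are rigid, and $A$ is $(n+1)$-dualizable.
\end{prop}

\begin{proof}
By (I1), each of $A,B_1,\dots,B_n$ is compactly generated by the objects $\ind P$ with $P$ perfect. Since $\ind$ is monoidal, these objects include the unit and have both duals. Dualizability follows from (R3) and Theorem \ref{thm:SSS}.
\end{proof}

\subsection{Higher centers}
We compute $\cZ_j(A)$ from a trace on the factorization homology of $S^j$, in the spirit of the handle attachments of \cite[Section 3.4]{L:Cob}. Put $S_j=\int_{S^j\times\RR^{n-j}}A$, and let $e\colon A\to S_j$ be induced by an embedded disk.

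\begin{lem}\label{lem:trace}
Let $1\leq j\leq n$, and assume that $X$ is bounded if $j=n$. Then there are a continuous functor $\lambda\colon S_j\to\Vect$ and an invertible object $\ell\in A$ with $\lambda e\simeq\Hom(\ell,-)$.
\end{lem}

\begin{proof}
If $j<n$, embed $S^j\times\RR^{n-j}$ into $\RR^n$, preserving the orientation of the disk. This gives a retraction $S_j\to A$ of $e$. We compose it with $\Hom(\one,-)$ and take $\ell=\one$.

Let $j=n$ and $Y=X^{S^n}$. Define $\lambda$ to be the composite
\[
\DMod^0(Y)\xrightarrow{\ \Upsilon\ }\IndCoh(Y_\dR)\xrightarrow{\ c_\dR^!\ }\IndCoh(X_\dR)\xrightarrow{\ \Gamma_{\mathrm{ren}}\ }\Vect.
\]
Here $\Gamma_{\mathrm{ren}}$ is renormalized de Rham cohomology. It is continuous, and its composite with pushforward along $q\colon X\to X_\dR$ is the functor of global sections on $\IndCoh(X)$ \cite[Sections 7.1 and 9.1]{DG}.

Map $Y$ to $X$ by restricting to the complement of the disk. By (I2) and (I4), $\Upsilon e(a)$ is the pull-push of $\Upsilon a$ along
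\[
\big(X^{S^{n-1}}\big)^\wedge_X\longleftarrow X^\wedge_Y=X\times_{X_\dR}Y_\dR\longrightarrow Y_\dR.
\]
The composite $X_\dR\to Y_\dR\to X_\dR$ is the identity. So the base change of the right arrow along $c_\dR$ is $q$, and the resulting map $X\to(X^{S^{n-1}})^\wedge_X$ is the canonical one. Base change for nil-isomorphisms \cite[Volume II, Chapter 3]{GR} now gives $c_\dR^!\Upsilon e(a)\simeq q_*\Upsilon_X\oblv a$. Therefore
\[
\lambda e(a)\simeq\Gamma(X,\omega_X\otimes\oblv a)\simeq\Hom\big(\ind(\omega_X^{-1}),a\big),
\]
where $\omega_X$ is invertible by Lemma \ref{lem:Gor}. We take $\ell=\ind(\omega_X^{-1})$.
\end{proof}

The trace will identify $\cZ_n(A)$ with the dual of $S_n$. The next lemma serves only to remove this dual.

\begin{lem}\label{lem:vector}
If $n$ is odd, then $S_n$ is self-dual. If $n$ is even, then $B_n$ is pivotal.
\end{lem}

\begin{proof}
For a compactly generated category $D$, write $D^\op$ for the ind-completion of the opposite of its compact objects; it is the dual of $D$. The structure maps of $A$ preserve compact objects, and $(-)^\op$ commutes with tensor products and with colimits along such functors. So $(\int_MA)^\op\simeq\int_MA^\op$.

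A nowhere vanishing vector field $v$ on $M$ reduces its structure group to $O(n-1)$. An algebra over disks with this structure is an algebra over unframed $(n-1)$-disks in monoidal categories, with $v$ as the monoidal direction \cite[Sections 5.1.2 and 5.4.2]{L:HA}. For a rigid monoidal category $D$, the right dual is a monoidal equivalence $(-)^R\colon D^\op\to D^\rev$, where $D^\rev$ has the reversed product. It is natural in monoidal functors \cite[Volume I, Chapter 12]{GR}, hence compatible with products and tensor products. Moreover, reflection of the $v$-coordinate commutes with $O(n-1)$, and so identifies $A^\rev$ with $A$. Thus $A^\op\simeq A$ as algebras over disks with a vector field. Factorization homology \cite{AF} then gives equivalences
\[
\delta_v\colon\Big(\int_MA\Big)^{\op}\longrightarrow\int_MA,
\]
which are natural and symmetric monoidal in $(M,v)$. For odd $n$ the sphere $S^n$ has such a vector field, which proves the first claim.

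For even $n$, take $M=S^{n-1}\times\RR$, with coordinate $t$ on $\RR$. Let $\sigma$ be the monoidal anti-involution of $B_n$ induced by $t\mapsto-t$. By construction $\delta_{\partial_t}\simeq\sigma\circ(-)^R$. By naturality,
\[
\delta_{-\partial_t}\simeq\sigma\circ\delta_{\partial_t}\circ\sigma\simeq(-)^R\circ\sigma\simeq\sigma\circ(-)^L.
\]
Let $w$ be a nowhere vanishing vector field on $S^{n-1}$. The translation-invariant fields $\cos(s)\,\partial_t+\sin(s)\,w$, for $0\leq s\leq\pi$, give a path of monoidal equivalences from $\delta_{\partial_t}$ to $\delta_{-\partial_t}$. Hence $(-)^R\simeq(-)^L$ as monoidal functors.
\end{proof}

\begin{theorem}\label{thm:centers}
Let $0\leq j\leq n$, and assume that $X$ is bounded if $j=n$. Then there are equivalences $\cZ_j(A)\simeq S_j\simeq\DMod^{n-j}(X^{S^j})$ in $\Pre$.
\end{theorem}

\begin{proof}
The second equivalence is (I4). For $j=0$, (R1) gives $\End(A)\simeq A\otimes A$.

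Let $j\geq1$. Cutting $S^j$ into hemispheres gives $S_j\simeq A'\otimes_{B_j}A$, where $A'$ is the right $B_j$-module attached to the second hemisphere. The functor $\lambda$ of Lemma \ref{lem:trace} is thus a $B_j$-balanced pairing of $A'$ with $A$. After shrinking, the two hemispheres lie in a single disk. So, for a suitable identification $A'\simeq A$, the underlying pairing is
\[
(a',a)\longmapsto\lambda e(a'\otimes a)\simeq\Hom(\ell,a'\otimes a).
\]
It is perfect by (R1), since $\ell$ is invertible. We obtain equivalences of $B_j$-modules $A\simeq\Fun(A',\Vect)$ and $A'\simeq A^\vee$. The first gives
\[
\cZ_j(A)\simeq\Fun_{B_j}\big(A,\Fun(A',\Vect)\big)\simeq\Fun\big(A'\otimes_{B_j}A,\Vect\big)=S_j^\vee.
\]
If $j<n$, then $S_j=B_{j+1}$ is rigid, hence self-dual. If $j=n$ is odd, then $S_n$ is self-dual by Lemma \ref{lem:vector}. If $j=n$ is even, then Lemma \ref{lem:vector} and (R3) give $\cZ_n(A)\simeq A^\vee\otimes_{B_n}A\simeq A'\otimes_{B_n}A\simeq S_n$.
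\end{proof}

\subsection{Non-degeneracy}

\begin{lem}\label{lem:D0}
$\DMod^0(Y)\simeq\Vect$ if and only if $Y$ is a fat point with unipotent stabilizer.
\end{lem}

\begin{proof}
Suppose that $Y$ is not a fat point, and let $E$ be a non-trivial idempotent algebra on it (Proposition \ref{prop:fat}). Consider the localizing subcategory of objects $M\in\DMod^0(Y)$ with $E\otimes\oblv M=0$. It does not contain $\cO_Y$. By (I1) it contains $\ind E'$, which is non-zero because $\Hom(\ind E',\cO_Y)\simeq\Hom(E',\cO_Y)\neq0$. But $\Vect$ has no proper non-zero localizing subcategory.

If $Y$ is a fat point with stabilizer $G$, then $\DMod^0(Y)\simeq\DMod(BG)$ by (I3). This is equivalent to $\Vect$ exactly when $G$ is unipotent \cite[Section 5.5]{SVD}.
\end{proof}

\begin{theorem}\label{thm:nondeg}
For odd $n$, $A$ is non-degenerate if and only if $X\simeq\pt$. For even $n$, it is non-degenerate if and only if $X$ has exactly one point $x$, the group $G_x$ is unipotent, and $L_x$ is odd.
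\end{theorem}

\begin{proof}
Suppose that $A$ is non-degenerate. By Lemma \ref{lem:idem} for $\iota=\ind$ and Proposition \ref{prop:fat}, $X$ is a fat point. In particular it is bounded, so $\DMod^0(X^{S^n})\simeq\Vect$ by Theorem \ref{thm:centers}. By Lemma \ref{lem:D0}, $X^{S^n}$ is a fat point, and the stabilizer $G_x$ of $c(x)$ is unipotent. By Lemma \ref{lem:loops}(4) and (2), $L_x[n]$ is odd. For even $n$ this is the stated condition. For odd $n$, Lemma \ref{lem:parity} gives $X\simeq BG_x$ with $G_x$ finite. A finite unipotent group is trivial, so $X\simeq\pt$.

Conversely, the case $X=\pt$ is clear. Let $n$ be even and let $X$ satisfy the stated condition. Then $X$ is a fat point by Lemma \ref{lem:parity}, and so is $X^{S^n}$ by Lemma \ref{lem:loops}(2) and (4). Theorem \ref{thm:centers} and Lemma \ref{lem:D0} give $\cZ_n(A)\simeq\Vect$.
\end{proof}

\subsection{The remaining canonical maps}
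Call a complex \emph{tame} if its cohomology is bounded below and finite-dimensional in each degree. Tame complexes form a thick subcategory of $\Vect$, and a connective tame complex is finite-dimensional. If $y$ is a point of a stack and $m\geq2$, then $\Sym^p(T_y[-m])$ is finite-dimensional and lies in degrees $\geq p$. Consequently:
\begin{itemize}
\item[(T)] If $m\geq2$ and $W$ is finite-dimensional, then a complex with an exhaustive filtration whose graded pieces are $\Sym^p(T_y[-m])\otimes W$, $p\geq0$, is tame.
\end{itemize}

\begin{theorem}\label{thm:theta}
Let $1\leq i\leq n$ and $r=\min(i-1,n-i)$. Then $\theta_i$ is an equivalence if and only if $X$ is a point (for $r=0$), a finite set (for $r=1$), or a finite groupoid (for $r\geq2$). In particular, $A$ is invertible if and only if $X\simeq\pt$.
\end{theorem}

\begin{proof}
Put $j=n-i$. In Steps 1 and 2 we assume that $j\geq1$ and that $\theta_i$ is an equivalence.

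\emph{Step 1: $L_x[i]$ is odd for every $x\in X(k)$.}
By \eqref{eq:pi}, $\pi_j$ preserves compact objects. So its right adjoint is continuous, and it is $B_j$-linear by (R2). Precomposition with this right adjoint is left adjoint to $u_j$. Hence $\pi_i\simeq u_j\theta_i$ has a left adjoint $\pi_i^L$, and $\pi_i^L(\one)$ is compact since $\pi_i$ is continuous. Let $\pi_i^R$ be the right adjoint of $\pi_i$. For compact $b\in B_i$ we have, naturally in $b$,
\begin{align*}
\Hom\big(b,\pi_i^R(\one)\big)&\simeq\Hom(b\cdot\one,\one)\simeq\Hom(\one,b^R\cdot\one)\\
&\simeq\Hom\big(\pi_i^L(\one),b^R\big)\simeq\Hom\big(b,(\pi_i^L(\one))^L\big).
\end{align*}
So $\pi_i^R(\one)$ is a dual of a compact object, and is therefore compact.

Passing to right adjoints in \eqref{eq:pi} gives $\oblv\pi_i^R(\one)\simeq c_*\oblv\ind\cO_X$. By Section \ref{sec:rigid}, this sheaf has $c_*\cO_X$ as a retract. Now $B_i\simeq\DMod^{j+1}(X^{S^{i-1}})$ and $j+1\geq2$. By (I1) and (T), the fiber of $\oblv b$ at $c(x)$ is tame for $b=\ind P$ with $P$ perfect, and hence for all compact $b$. So the fiber $\cO(\Omega^i_xX)$ of $c_*\cO_X$ is tame. It is connective, hence finite-dimensional, and Lemma \ref{lem:loops}(1) gives the claim.

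\emph{Step 2: $X$ is a finite groupoid.}
If $i=1$, then $X$ is a fat point by Lemma \ref{lem:idem} and Proposition \ref{prop:fat}. By Step 1, $L_x$ is even, so Lemma \ref{lem:parity} applies.

Let $i\geq2$. The functors $\pi_i\simeq u_j\theta_i$ and $\ind$ are conservative. By \eqref{eq:pi}, so is $c^*\colon\QC(X^{S^{i-1}})\to\QC(X)$. By Lemma \ref{lem:loops}(3) and (2), $L_x[i-1]$ is odd. Together with Step 1 this gives $L_x=0$ for all $x$. So $X$ is \'etale over $k$, i.e.\ it is a finite groupoid.

\emph{Step 3: Finite groupoids, for $j\geq1$.}
If $X$ is a finite groupoid, then $\ind\colon\QC(X)\to A$ is an equivalence of $\EE_n$-algebras, by (I1). So $A$ is commutative, and $B_i$ and $B_j$ act through $A$. Under the equivalence $\cZ_j(A)\simeq\QC(X^{S^j})$ of \cite[Section 4]{BZFN}, the map $\theta_i$ is the composite
\[
\QC\big(X^{S^{i-1}}\big)\xrightarrow{\ c^*\ }\QC(X)\xrightarrow{\ c_*\ }\QC\big(X^{S^j}\big).
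\]
For $m\geq1$, the map $X\to X^{S^m}$ is an inclusion of components. It is an equivalence if $m\geq2$, and for $m=1$ it is an equivalence exactly when $X$ is a set. For $m=0$, the functor $c^*\colon\QC(X^2)\to\QC(X)$ is an equivalence only for $X=\pt$, by counting irreducible objects. Since $c_*$ is fully faithful, $\theta_i$ is an equivalence if and only if both arrows are. This proves the theorem for $i<n$.

\emph{Step 4: The case $i=n$.}
Suppose that $\theta_n$ is an equivalence. By Lemma \ref{lem:n-to-0}, $A$ is non-degenerate. By Theorem \ref{thm:nondeg}, we may therefore assume that $n$ is even, that $X$ has one point $x$, that $G_x$ is unipotent and that $L_x$ is odd. In particular $X$ is a fat point.

The unit of $B_n$ is compact, so $\Id_A$ is compact in $\End(A)\simeq A^\vee\otimes A$. Hence it lies in the thick subcategory generated by the functors
\[
F_{P,Q}=\Hom(\ind P,-)\otimes\ind Q,\qquad P,Q\in\Perf(X).
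\]
Consider the exact functor $\End(A)\to\Vect$ given by $F\mapsto x^*\rho F(\ind x_*k)$. It sends $F_{P,Q}$ to $\Hom(P,\oblv\ind x_*k)\otimes x^*Q$. By (I1) and the projection formula, this complex has an exhaustive filtration with graded pieces
\[
\Sym^p(T_x[-n])\otimes x^*P^\vee\otimes x^*Q,
\]
so it is tame by (T). Hence the image of $\Id_A$, which is $x^*x_*k\simeq\cO(\Omega_xX)$, is tame and thus finite-dimensional. By Lemma \ref{lem:loops}(1), $L_x$ is even. Lemma \ref{lem:parity} gives $X\simeq BG_x$ with $G_x$ finite and unipotent, so $X\simeq\pt$.

Conversely, $\DMod^n(\pt)=\Vect$ is the unit of the Morita category. The last assertion follows from the case $i=n$ and Theorem \ref{thm:SSS}.
\end{proof}

\end{document}
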